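\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\HRLQ}{\textsl{HR-$\text{Q}_\text{L}$}}
\newcommand{\HRLUQ}{\textsl{HR-$\text{Q}_\text{L}^\text{U}$}}
\newcommand{\Binit}{B_{\mathrm{init}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\Large\bf Relaxing Lower Quotas by a Constant Factor\\ Does Not Restore Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hospital Residents problem with lower quotas, a hospital may open only if enough residents join it, and it has to open if enough residents want to join it. A stable matching need not exist. For couples and several other sources of non-existence, small changes to the quotas are known to restore stability. We prove that this fails for lower quotas. Even without upper quotas, there are instances with $n$ residents that have no stable matching unless some lower quota is changed by a factor of $\Omega((\log n)^{1/4})$. The best previous lower bound on this factor was $8/3$. Moreover, it is NP-hard to distinguish such instances from instances that have an exactly stable matching. A polynomial-time algorithm that needs a factor of $O(\log^2 n)$ shows that both results are tight up to the exponent of the logarithm. The required factor remains unbounded when only two different lower quotas occur.
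\end{abstract}

\section{Introduction}

Every instance of the Hospital Residents problem of Gale and Shapley~\cite{GS} has a stable matching. This guarantee is lost when hospitals need a minimum number of residents to operate. In the model of Bir\'o et al.~\cite{BFIM} (\HRLUQ), each hospital is either closed or receives a number of residents between its lower and its upper quota. A closed hospital blocks a matching if it can attract as many residents as its lower quota demands. The model describes study programs, projects, and activities that are cancelled when too few people sign up. Stable matchings may fail to exist, and deciding their existence is NP-complete~\cite{BFIM}. Boehmer and Heeger~\cite{BH} traced this difficulty to the choice of the open hospitals. They showed that it is already present in the special case \HRLQ, which has no upper quotas.

A clearinghouse has to announce an outcome even if no stable one exists. The natural remedy is to treat the quotas as negotiable. A course with a nominal minimum of twenty students might run with ten, and a cancellation might be defensible unless forty students object. Remedies of this kind have been very successful elsewhere. For instance, every market with couples has a stable matching after each capacity is changed by at most two~\cite{NV18}. For lower quotas, this leads to the following question.

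\begin{quote}
Is there a constant $a$ such that every instance has a stable matching after each lower quota is changed by a factor of at most $a$?
\end{quote}

There are reasons to expect a positive answer. The standard instance without a stable matching, a Condorcet cycle, is repaired by a factor of two. In the case where all lower quotas are equal, which was studied by Fish, Gonczarowski, and Hart~\cite{FGH}, the best known lower bound is $8/3$~\cite{Fish}. Furthermore, a constant factor does suffice in the closely related problem of selecting a stable committee, even if the candidates have arbitrary weights~\cite{JMW}. We show that the answer is nevertheless negative.

\subsection{Our Contributions}

For positive integers $\beta$ and $\gamma$, we call a set of open hospitals \emph{$(\beta,\gamma)$-stable} if every open hospital receives at least a $1/\beta$ fraction of its lower quota, and every closed hospital is wanted by fewer than $\gamma$ times its lower quota. We refer to $a=\beta\gamma$ as the \emph{tolerance}. Tolerance one is ordinary stability. Table~\ref{ta:sum} summarizes our results.

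\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Model & Tolerance & Result\\
\midrule
\HRLQ & $\le c(\log n)^{1/4}$ & a solution may not exist (T.~\ref{th:main})\\
\HRLQ & $\le c(\log n)^{1/4}$ & NP-hard, even if a stable matching exists (T.~\ref{th:hard})\\
\HRLQ & $\ge 192\lceil\log n\rceil^2$ & always solvable, in polynomial time (T.~\ref{th:upper})\\
\HRLQ, two quotas & any constant & a solution may not exist (T.~\ref{th:two})\\
\HRLUQ & $\le \sqrt n/2$ & a solution may not exist (P.~\ref{pr:upperquotas})\\
\bottomrule
\end{tabular}
\caption{Results on $(\beta,\gamma)$-stability. The number of residents is $n$, and $c>0$ is an absolute constant.}
\label{ta:sum}
\end{table}

First, and this is our main result, we construct for every tolerance $a$ an \HRLQ{} instance with $2^{O(a^4)}$ residents that has no $(\beta,\gamma)$-stable set. To the best of our knowledge, this is the first super-constant lower bound for the problem. It holds however the tolerance is divided between $\beta$ and $\gamma$, and it survives additive allowances and complete preference lists. The key idea is to make every opening of a hospital set free a small group of residents. No single group is large enough to matter. However, whichever hospitals are opened, groups on many different scales end up asking for the same closed hospital.

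Second, we turn the construction into a hardness of approximation result. Even when an exactly stable matching is promised to exist, it is NP-hard to find a solution of any constant tolerance, or of tolerance $c(\log n)^{1/4}$. Thus, the intractability found in~\cite{BFIM,BH} is not caused by insisting on the exact values of the quotas.

Third, we complement the lower bounds by a polynomial-time algorithm with tolerance $O(\log^2 n)$. Hence the tolerance needed for existence and the tolerance needed for efficient computation are both $(\log n)^{\Theta(1)}$, the latter assuming $\mathrm P\neq\mathrm{NP}$.

Our lower bounds use at least two different lower quotas. They do not decide whether a constant tolerance suffices when all quotas are equal, which is the question posed in~\cite{FGH}.

\subsection{Related Work}

Boehmer and Heeger~\cite{BH} analyzed the parameterized complexity of \HRLQ{} and \HRLUQ. They proved NP-completeness for lower quotas at most three and gave a polynomial-time algorithm for lower quotas at most two. Their reductions use a Condorcet cycle as a \emph{penalizing component}, and our reduction uses the instance from Theorem~\ref{th:main} in the same role. Hamada et al.~\cite{HIM} studied a different model, in which hospitals cannot be closed, and proved that the minimum number of blocking pairs is hard to approximate there.

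The work closest to ours is on \emph{stable menus of public goods}. In our terminology, Fish et al.~\cite{FGH} consider \HRLQ{} instances with $m$ hospitals, where $t$ residents are needed to keep a hospital open and $u$ residents can force it to open. They showed that the ratio $(u-1)/(t-1)$ needed for existence is $2$ for $3\le m\le 6$, and lies between $23/11$ and roughly $m$ for larger $m$. Fish~\cite{Fish} improved these bounds to $8/3$ and roughly $m/2+\log m$.

Near-feasible stable matchings were obtained from Scarf's lemma and iterative rounding by Nguyen and Vohra for couples~\cite{NV18} and for proportionality constraints~\cite{NV19}, and by Cs\'aji~\cite{Csaji} for hypergraph matchings and common quotas. Theorem~\ref{th:main} rules out an analogous result for lower quotas. In committee selection, Cheng et al.~\cite{CJMW} proved that stable lotteries exist for ranked preferences, and Jiang et al.~\cite{JMW} proved that $32$-approximately stable committees always exist. There, only the total weight of the committee is restricted, whereas here each open hospital has to be justified by its own residents. Our results show that this difference costs more than a constant factor.

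We borrow several tools. Our warm-up relies on digraphs constructed by Anbalagan et al.~\cite{AHLNVW} from a theorem of Haight~\cite{Haight}, and its harmonic sum is reminiscent of cup-emptying games~\cite{DS}. Our algorithm combines the techniques of~\cite{CJMW,JMW} with levels in the style of the logarithmic method~\cite{BS}.

\subsection{Structure of the Paper}

Section~\ref{se:pre} contains definitions and first observations. We prove the non-existence results in Section~\ref{se:lower} and the hardness result in Section~\ref{se:hard}. Section~\ref{se:upper} presents the algorithm, and Section~\ref{se:uq} considers upper quotas.

\section{Preliminaries}\label{se:pre}

An \HRLQ{} instance consists of a set $R$ of $n$ \emph{residents} and a set $H$ of $m$ \emph{hospitals}. Each resident has a strictly ordered \emph{list} of the hospitals she accepts. Each hospital $h$ has a positive integer \emph{lower quota} $l(h)$. Logarithms are to base two.

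Let $O\subseteq H$ be a set of \emph{open} hospitals. A list, or the resident who has it, \emph{reaches} $h$ if $h$ is on the list and no member of $O$ comes before $h$. The \emph{demand} $d(h,O)$ is the number of residents who reach $h$. Note that a list reaches at most one open hospital.

Since there are no upper quotas, a matching has no blocking pair if and only if every resident is matched to the first open hospital on her list, if there is one~\cite{BH}. An open hospital $h$ then has $d(h,O)$ residents. A closed hospital $h$ has a blocking coalition if and only if $d(h,O)\ge l(h)$. So stable matchings correspond to the $(1,1)$-stable sets of the following definition, and we call these sets \emph{stable}.

\paragraph{Approximate stability.}
Let $\beta$ and $\gamma$ be positive integers. A set $O\subseteq H$ is \emph{$(\beta,\gamma)$-stable} if
\[
d(h,O)\ge l(h)/\beta\quad\text{for all }h\in O,
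\qquad\text{and}\qquad
d(h,O)<\gamma\, l(h)\quad\text{for all }h\notin O.
\]
Throughout, we write $a=\beta\gamma$.

\paragraph{First observations.}
The definition captures exactly what can be achieved by changing the quotas.

\begin{observation}\label{ob:change}
A set $O$ is $(\beta,\gamma)$-stable if and only if it is stable for some lower quotas $l'$ with $l(h)/\beta\le l'(h)\le\gamma\, l(h)$ for all $h\in H$.
\end{observation}
\begin{proof}
If $O$ is $(\beta,\gamma)$-stable, take $l'(h)=\lceil l(h)/\beta\rceil$ for $h\in O$ and $l'(h)=\gamma\, l(h)$ for $h\notin O$. The converse is immediate.
\end{proof}

Two simple transformations make counterexamples more robust. First, take an instance without a $(2\beta,2\gamma)$-stable set, replace each resident by $\kappa\ge2\beta\delta$ copies, and multiply all quotas by $\kappa$. The result has no solution even if both inequalities in the definition of $(\beta,\gamma)$-stability are relaxed by an additive term $\delta$. Second, lists can be made complete. Add a hospital with quota one and $\gamma$ new residents who rank it first, and extend every list by this hospital followed by all missing ones. The new hospital has to be open, so nobody reaches the hospitals behind it.

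\section{Instances Without Approximately Stable Matchings}\label{se:lower}

In this section, we prove our main result.

\begin{theorem}\label{th:main}
For all positive integers $\beta$ and $\gamma$, with $a=\beta\gamma$, there is an \HRLQ{} instance with $2^{O(a^4)}$ residents and hospitals that has no $(\beta,\gamma)$-stable set. It can be constructed in $2^{O(a^4)}$ time.
\end{theorem}

We first develop two tools. We then use them for a short proof that no constant tolerance suffices, and afterwards for the proof of Theorem~\ref{th:main}.

\subsection{Relays and Bundles}

Opening a hospital can only lower the demand for the other hospitals. Our first tool reverses this effect: it forces a second hospital to close, whose residents then move down their lists.

A \emph{relay system} consists of a finite set $X$ of \emph{relays}, a positive integer \emph{weight} $w(x)$ for each relay $x$, a multiset $\Binit$ of \emph{initial lists}, and for each relay $x$ a multiset $B_x$ of at most $w(x)$ lists, called its \emph{batch}. All these lists consist of relays. Given $S\subseteq X$, the \emph{active} lists are the initial lists together with the batches of all $x\in S$, counted with multiplicity. Let $e(x,S)$ be the number of active lists that reach $x$ when $S$ is the open set. We call $S$ \emph{$a$-consistent} if
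\begin{align}
e(x,S)&\ge 2a\,w(x)\qquad\text{for all }x\in S,\label{eq:open}\\
e(x,S)&< 4a^2w(x)\qquad\text{for all }x\notin S.\label{eq:closed}
\end{align}

Given $\beta$ and $\gamma$, the \emph{realization} of a relay system is the following \HRLQ{} instance. Each relay $x$ gives rise to a hospital $x$ and a \emph{guard hospital} $\hat x$, with
\[
l(x)=4a\beta\,w(x),\qquad l(\hat x)=2\beta\,w(x).
\]
There are three kinds of residents:
\begin{itemize}
\setlength\itemsep{0em}
\item for each relay $x$, there are $2a\,w(x)$ \emph{keepers} with list $x\succ\hat x$;
\item for each relay $x$ and each $\pi\in B_x$, there is a \emph{batch resident} whose list is $\hat x$ followed by $\pi$;
\item for each $\pi\in\Binit$, there is an \emph{initial resident} with list $\pi$.
\end{itemize}
The realization has $2|X|$ hospitals and at most $|\Binit|+(2a+1)\sum_{x}w(x)$ residents.

\begin{lemma}\label{le:relay}
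The realization of a relay system has the following properties.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] If $O$ is $(\beta,\gamma)$-stable, then $O\cap X$ is $a$-consistent.
\item[(ii)] If the initial residents are removed, then the set of all guard hospitals is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $S=O\cap X$. If $x\in S$, then no keeper reaches $\hat x$. So $d(\hat x,O)\le w(x)<l(\hat x)/\beta$, and $\hat x$ is closed. If $x\notin S$, then all keepers of $x$ reach $\hat x$. So $d(\hat x,O)\ge 2a\,w(x)=\gamma\, l(\hat x)$, and $\hat x$ is open. Hence the batch residents of $x$ get past $\hat x$ if and only if $x\in S$. It follows that
\[
d(x,O)=2a\,w(x)+e(x,S)\qquad\text{for all }x\in X.
\]
For $x\in S$, the left-hand side is at least $l(x)/\beta=4a\,w(x)$, which gives~\eqref{eq:open}. For $x\notin S$, it is less than $\gamma\,l(x)=4a^2w(x)$, which gives~\eqref{eq:closed}.

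(ii) Each guard $\hat x$ is reached by its $2a\,w(x)\ge l(\hat x)$ keepers. All batch residents stop at their guards. So each hospital $x$ is reached only by its $2a\,w(x)<l(x)$ keepers.
\end{proof}

Our second tool is a family of lists whose demand cannot be removed by a few openings. It is a large Condorcet cycle. Fix a positive integer $P$, and let $Y$ be a set of relays, each of which carries a \emph{label} from $\Z_P$. For $i\in\Z_P$, let $\pi_i$ be a list of all of $Y$ that starts with the relays labeled $i$, continues with those labeled $i+1$, and so on cyclically. Relays with the same label are ordered arbitrarily. If $P$ divides $s$, then the \emph{bundle of size $s$ on $Y$} consists of $s/P$ copies of each $\pi_i$. A \emph{block} is a set of $P$ relays with pairwise different labels.

\begin{lemma}\label{le:bundle}
Let $C$ be the bundle of size $s$ on $Y$, and let $Z\subseteq Y$ be a block. Let $S$ be a set of open relays with $|S\cap Y|\le K$, where $1\le K\le P/2$. If $e_C(x,S)$ denotes the number of lists in $C$ that reach $x$, then
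\[
\sum_{x\in Z\setminus S}e_C(x,S)\ \ge\ \frac{sP}{4K}.
\]
\end{lemma}
\begin{proof}
Call a label \emph{used} if some relay in $S\cap Y$ carries it. Call a pair $(i,z)\in\Z_P^2$ \emph{free} if none of the labels $i,i+1,\dots,z$ is used. If $(i,z)$ is free, then the member of $Z$ with label $z$ is not in $S$ and is reached by the $s/P$ copies of $\pi_i$. So it suffices to find $P^2/(4K)$ free pairs.

If no label is used, then all $P^2$ pairs are free. Otherwise, let $\Delta_1,\dots,\Delta_k$ be the distances between cyclically consecutive used labels. Then $k\le K$ and $\sum_j\Delta_j=P$. The $j$-th gap contains $\Delta_j-1$ unused labels and thus $\Delta_j(\Delta_j-1)/2$ free pairs. By the Cauchy--Schwarz inequality and $P\ge 2K$, the number of free pairs is at least $(P^2/K-P)/2\ge P^2/(4K)$.
\end{proof}

\subsection{Warm-up: Two Different Lower Quotas}

Suppose that relays were opened one after another, and that each batch accepted only relays opened later than its own. The batch of the $i$-th most recent opening would compete with fewer than $i$ open relays. By Lemma~\ref{le:bundle}, it would send an $\Omega(1/i)$ fraction of its lists to a typical relay that is later than all open ones. These fractions have an unbounded sum. In a finite instance, of course, some relay would be the latest. The following result provides a substitute for time that avoids this problem.

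\begin{lemma}[Anbalagan et al.~\cite{AHLNVW}]\label{le:digraph}
For every $K$, there is a finite digraph without directed cycles of length at most $K$ such that, for every set $U$ of at most $K$ vertices, some vertex has an arc to each vertex of $U$.
\end{lemma}

\begin{theorem}\label{th:two}
For all positive integers $\beta$ and $\gamma$, there is an \HRLQ{} instance without a $(\beta,\gamma)$-stable set in which the lower quotas take only two values, whose ratio is $2\beta\gamma$.
\end{theorem}
\begin{proof}
Let $K=\lceil\exp(16a^2)\rceil$ and $P=2K$. Let $V$ be the vertex set of the digraph from Lemma~\ref{le:digraph}.

\textbf{Construction:} The set of relays is $X=V\times\Z_P$. The relay $(v,z)$ has label $z$ and weight $P$. Its batch is the bundle of size $P$ on the relays $(u,z')$ for which $u$ has an arc to $v$. The initial lists form the bundle of size $KP$ on $X$. The realization has only the lower quotas $4a\beta P$ and $2\beta P$.

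By Lemma~\ref{le:relay}, it remains to show that no set $S$ is $a$-consistent. Assume otherwise, and let $k=|S|$. There are $(K+k)P$ active lists, and each reaches at most one member of $S$. So~\eqref{eq:open} gives $2aPk\le(K+k)P$, and hence $k\le K$.

The vertices underlying $S$ therefore induce an acyclic subgraph. Order $S$ as $x_1,\dots,x_k$ so that $j<i$ whenever the vertex of $x_j$ has an arc to the vertex of $x_i$. Then the lists in the batch of $x_i$ contain fewer than $i$ members of $S$. Let $u$ be a vertex with an arc to each vertex underlying $S$. The block $Z=\{u\}\times\Z_P$ is contained in every active list. Put $k'=\max\{k,1\}$. Applying Lemma~\ref{le:bundle} to the initial bundle and to the $k$ active batches yields
\[
\sum_{x\in Z\setminus S}e(x,S)\ \ge\ \frac{P^2}{4}\Bigl(\frac{K}{k'}+\sum_{i=1}^k\frac1i\Bigr)\ >\ \frac{P^2}{4}\Bigl(\ln\frac K{k'}+\ln k'\Bigr)\ \ge\ 4a^2P^2 .
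\]
By~\eqref{eq:closed}, the left-hand side is at most $P\cdot4a^2P$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Lemma~\ref{le:digraph} gives no useful bound on the size of the instance. We now replace the digraph by a binary tree and use relays of many different weights.

The leaves of the tree hold blocks of light relays, called \emph{sites}. Each open site sends a signal down the path from the root to its leaf. Along these paths, there are heavy relays, called \emph{gates}, which count the signals. We descend the tree while maintaining a bound on the number of open sites below the current node. If the gate of the left child is closed, then we go left and the bound is halved. If it is open, then its batch is active on the right child, and we go right. In both cases, the new node has an active bundle whose size is proportional to the current bound. Each step therefore adds the same amount to the average demand at the leaf where we arrive.

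\begin{proof}[Proof of Theorem~\ref{th:main}]
Let
\[
L=256a^4,\qquad P=8a^2\,2^L,\qquad W=4P.
\]
A \emph{node} is a binary string of length at most $L$. The \emph{root} is the empty string $\varepsilon$, and the \emph{leaves} are the strings of length $L$. Every string counts as a prefix of itself. The \emph{scale} of a node is defined by
\[
\sigma(\varepsilon)=2^L,\qquad \sigma(v0)=\sigma(v)/2,\qquad \sigma(v1)=\sigma(v).
\]
All scales are positive integers.

\textbf{Construction:} For each leaf $u$ and each $z\in\Z_P$, we introduce a \emph{site} $(u,z)$ with label $z$ and weight $W$. For a node $v$, let $Y_v$ be the set of sites $(u,z)$ such that $v$ is a prefix of $u$. For each node $v$ that is the root or ends in $0$, we introduce a \emph{gate} $g_v$ of weight $\sigma(v)W$. The relays are the sites and the gates.

For each node $v$, let $C_v$ be the bundle of size $\sigma(v)P$ on $Y_v$. Let $D_v$ be the multiset union of $C_v,C_{v0},C_{v00},\dots$, continued down to a leaf. The sizes of these bundles halve in each step, so $|D_v|<2\sigma(v)P$. We distribute lists as follows.
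\begin{itemize}
\setlength\itemsep{0em}
\item The initial lists are $D_\varepsilon$.
\item The batch of the gate $g_{v0}$ is $D_{v1}$. The batch of $g_\varepsilon$ is empty.
\item The batch of the site $(u,z)$ consists of $W$ copies of the list of all gates $g_v$ such that $v$ is a prefix of $u$, ordered by increasing length of $v$. We call these lists \emph{signals}.
\end{itemize}
This is a relay system, because $|D_{v1}|<2\sigma(v)P=\sigma(v0)W$. Each bundle $C_v$ occurs exactly once in the system. Sites appear only in bundles, and gates appear only in signals. The number of relays, the weights, and the number of initial lists are all $2^{O(L)}$. Hence the realization has size $2^{O(a^4)}$ and can be written down within the same time bound.

By Lemma~\ref{le:relay}, it remains to show that no set is $a$-consistent. Assume that $S$ is, and let $k_v=|S\cap Y_v|$ for each node $v$.

\medskip
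\textbf{Claim 1:} The gate $g_\varepsilon$ is not in $S$.

Assume that $g_\varepsilon\in S$. Every signal starts with $g_\varepsilon$, so no other gate is reached by any list. By~\eqref{eq:open}, no other gate is in $S$. The only active lists containing sites are therefore the initial ones, and each of them reaches at most one member of $S$. Summing~\eqref{eq:open} over the sites in $S$ gives $2aWk_\varepsilon\le|D_\varepsilon|<2^LW$, so $k_\varepsilon<2^L$. On the other hand, $e(g_\varepsilon,S)=Wk_\varepsilon$, so~\eqref{eq:open} applied to $g_\varepsilon$ gives $k_\varepsilon\ge2a\,2^L$. This is a contradiction.

\medskip
\textbf{Claim 2:} There is a leaf $u$ such that every prefix $v$ of $u$ has the following properties.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] No gate $g_{v'}$ such that $v'$ is a prefix of $v$ is in $S$.
\item[(b)] All lists in $D_v$ are active.
\item[(c)] $k_v<4a^2\sigma(v)$.
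\end{enumerate}

We first note that (a) implies (c) if $v$ has a gate. Indeed, by (a), the signals of all sites in $S\cap Y_v$ reach $g_v$, and $g_v\notin S$. So~\eqref{eq:closed} gives $Wk_v\le e(g_v,S)<4a^2\sigma(v)W$.

The root satisfies (a) by Claim~1, and thus (c). It satisfies (b) because $D_\varepsilon$ consists of the initial lists. Now let $v$ be a node that satisfies (a)--(c) and is not a leaf. We show that one of its children satisfies (a)--(c), which proves the claim.

\textbf{Case 1:} $g_{v0}\notin S$. Then $v0$ satisfies (a), and thus (c). It satisfies (b) because $D_{v0}$ is part of $D_v$.

\textbf{Case 2:} $g_{v0}\in S$. Then its batch $D_{v1}$ is active, so $v1$ satisfies (b). Since $v1$ has no gate, it inherits (a) from $v$. Finally, $k_{v1}\le k_v<4a^2\sigma(v)=4a^2\sigma(v1)$.

\medskip
Let $u$ be the leaf from Claim~2, and consider the block $Z=Y_u$. Let $v$ be any of the $L+1$ prefixes of $u$. The bundle $C_v$ is active by (b), and $Z\subseteq Y_v$. By (c), we may apply Lemma~\ref{le:bundle} with $K=4a^2\sigma(v)\le P/2$. This gives
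\[
\sum_{x\in Z\setminus S}e_{C_v}(x,S)\ \ge\ \frac{\sigma(v)P\cdot P}{16a^2\sigma(v)}\ =\ \frac{P^2}{16a^2}.
\]
Adding up the contributions of the $L+1$ different bundles, we obtain
\[
\sum_{x\in Z\setminus S}e(x,S)\ \ge\ \frac{(L+1)P^2}{16a^2}\ >\ 16a^2P^2\ =\ P\cdot4a^2W .
\]
However, $Z$ has $P$ members, each of weight $W$. So~\eqref{eq:closed} bounds the left-hand side by $P\cdot 4a^2W$, a contradiction.
\end{proof}

We can add residents who accept no hospital to reach any larger value of $n$. Together with Observation~\ref{ob:change}, the case $\beta=1$ and the case $\gamma=1$ show that neither raising nor lowering the quotas by a factor of $o((\log n)^{1/4})$ suffices. The case $\beta=\gamma$ shows that if both directions are allowed, then the interval in which each quota may vary must still have endpoints whose ratio is $\Omega((\log n)^{1/4})$.

\section{Hardness of Approximation}\label{se:hard}

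By Lemma~\ref{le:relay}(ii), the instance from Theorem~\ref{th:main} becomes exactly stable once its initial residents are kept away. It can thus serve as a penalizing component that no small tolerance can circumvent.

\begin{theorem}\label{th:hard}
There is a constant $c>0$ with the following property. Let $\beta(n)$ and $\gamma(n)$ be positive integers that are computable in time polynomial in $n$ and satisfy $\beta(n)\gamma(n)\le c(\log n)^{1/4}$ for all large $n$. Then, given an \HRLQ{} instance with $n$ residents, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] the instance has a stable matching;
\item[(ii)] the instance has no $(\beta(n),\gamma(n))$-stable set.
\end{enumerate}
For constant $\beta$ and $\gamma$, this holds even if all lower quotas and list lengths are bounded by a constant.
\end{theorem}
\begin{proof}
We reduce from \textsc{Satisfiability} restricted to formulas with three literals per clause in which every literal occurs exactly twice. This problem is NP-hard~\cite{BKS}. Let $\varphi$ be such a formula, and let $N$ be its number of variables plus its number of clauses. We first treat $\beta$ and $\gamma$ as given numbers.

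\textbf{Construction:} Let $\mathcal J$ be the instance from Theorem~\ref{th:main}, and let $n_0\ge1$ be its number of initial residents. To \emph{attach a penalizing component} to a set $A$ of hospitals, we add a new copy of $\mathcal J$ and put the hospitals of $A$ at the front of the list of each of its initial residents.

Let $Q=(2\beta+2)n_0+1$. For each variable $x$, we add two \emph{literal hospitals} $h_x$ and $h_{\neg x}$ with lower quota $2Q$, and a \emph{consistency hospital} $f_x$ with lower quota $2\beta n_0$. We also add
\begin{itemize}
\setlength\itemsep{0em}
\item $Q$ residents with list $h_x\succ h_{\neg x}$ and $Q$ residents with list $h_{\neg x}\succ h_x$;
\item $2\beta n_0$ residents with list $h_x\succ f_x$ and $2\beta n_0$ residents with list $h_{\neg x}\succ f_x$.
\end{itemize}
For each variable $x$, we attach a penalizing component to $\{f_x\}$. For each clause, we attach a penalizing component to the set of its literal hospitals.

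We show that the instance has a stable set if $\varphi$ is satisfiable, and that $\varphi$ is satisfiable if the instance has a $(\beta,\gamma)$-stable set.

\textbf{($\Rightarrow$)} Given a satisfying assignment, open the hospitals of the true literals, all consistency hospitals, and all guard hospitals of all penalizing components. The hospital of a true literal has demand at least $2Q$. The hospital of a false literal has demand at most $Q+2\beta n_0+2n_0<2Q$. Each $f_x$ is reached by the $2\beta n_0$ residents who rank it directly behind the hospital of the false literal of $x$. Finally, every set to which a penalizing component is attached contains an open hospital. So no initial resident reaches a hospital of her component, and Lemma~\ref{le:relay}(ii) shows that the stability conditions hold inside all components.

\textbf{($\Leftarrow$)} Let $O$ be $(\beta,\gamma)$-stable. Suppose that a penalizing component is attached to a set $A$ with $A\cap O=\emptyset$. Then the demands inside this component are the same as in $\mathcal J$. So $O$ induces a $(\beta,\gamma)$-stable set of $\mathcal J$, contradicting Theorem~\ref{th:main}. It follows that every clause has an open literal hospital and that every $f_x$ is open. If both $h_x$ and $h_{\neg x}$ were open, then $d(f_x,O)=n_0<l(f_x)/\beta$, which is impossible. Hence the literals with open hospitals can all be set to true, and this satisfies $\varphi$.

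\medskip
There is an absolute constant $C$ such that the instance has at most $N\cdot2^{Ca^4}$ residents and hospitals, and such that all quotas and list lengths are at most $2^{Ca^4}$. This settles the case of constant $\beta$ and $\gamma$. In general, choose $c$ with $Cc^4\le1/2$, put $n=N^2$, and carry out the construction with $\beta=\beta(n)$ and $\gamma=\gamma(n)$. For large $N$, we have $2^{Ca^4}\le\sqrt n=N$. So the construction takes polynomial time and uses at most $n$ residents. We add residents who accept no hospital until there are exactly $n$.
\end{proof}

\section{A Polylogarithmic Tolerance Suffices}\label{se:upper}

We now show that Theorems~\ref{th:main} and~\ref{th:hard} are tight up to the exponent of the logarithm.

\begin{theorem}\label{th:upper}
Given an \HRLQ{} instance with $n\ge2$ residents and positive integers $\beta$ and $L$, one can compute, in time polynomial in the input size and $L$, a set $O\subseteq H$ and a set $E$ of fewer than $n/2^L$ residents such that
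\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] every $h\in O$ satisfies $d(h,O)\ge l(h)/\beta$, and
\item[(ii)] every $h\notin O$ is reached by fewer than $192L^2\,l(h)/\beta$ residents outside $E$.
\end{enumerate}
In particular, if $\beta\gamma\ge192\lceil\log n\rceil^2$, then a $(\beta,\gamma)$-stable set exists and can be computed in polynomial time.
\end{theorem}

For a function $\tau$ on $H$ and a set $A\subseteq H$, we write $\tau(A)=\sum_{h\in A}\tau(h)$. The algorithm uses the following lemma, which is the theorem of Jiang et al.~\cite{JMW} for ranked preferences with a worse constant. We give a proof along the lines of~\cite{CJMW,JMW} to make the running time explicit.

\begin{lemma}\label{le:committee}
Given a set $F$ of residents and positive rationals $\tau(h)$ for $h\in H$, one can compute in polynomial time a set $A\subseteq H$ with $\tau(A)\le48|F|$ such that, when $A$ is open, every $h\notin A$ is reached by fewer than $\tau(h)$ residents of $F$.
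\end{lemma}
\begin{proof}
We may assume that $F$ and $H$ are non-empty. We first compute a set $A$ with $\tau(A)\le4|F|$ and a set $F'\subseteq F$ with $|F'|\le|F|/2$ such that every $h\notin A$ is reached by fewer than $\tau(h)$ residents of $F\setminus F'$.

For a hospital $h$ on the list of $r$, let $U_r(h)$ be the initial segment of this list that ends with $h$. Let $\mathcal X=\{x\in\mathbb R_{\ge0}^H:\sum_h\tau(h)x(h)=|F|\}$, and define the convex functions
\[
f_h(x)=\sum_{r\in F\text{ accepting }h}\max\{0,\,1-x(U_r(h))\}.
\]
For every $y\in\mathcal X$, each resident contributes at most $\int_0^1(1-s)\,ds=1/2$ to $\sum_hy(h)f_h(y)$. Thus, for every $y\in\mathcal X$, the choice $x=y$ satisfies $\sum_hy(h)\bigl(f_h(x)-\tau(h)/2\bigr)\le0$. By the minimax theorem, a single $x\in\mathcal X$ satisfies this inequality for all $y\in\mathcal X$. Equivalently, $f_h(x)\le\tau(h)/2$ for all $h$. Such an $x$ can be found by linear programming.

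The \emph{window} of $r\in F$ is the shortest initial segment of her list whose $x$-value is at least $1/2$, if there is one. Start with $A=\emptyset$. As long as some hospital $h$ lies in the windows of at least $\tau(h)/4$ residents whose windows are disjoint from $A$, add $h$ to $A$. Each resident is counted for at most one addition, so $\tau(A)\le4|F|$. Let $F'$ consist of the residents who have a window that is disjoint from the final set $A$. Summing the $x$-values of their windows gives $|F'|/2\le\sum_hx(h)\tau(h)/4=|F|/4$. If $r\in F\setminus F'$ reaches a hospital $h\notin A$, then $x(U_r(h))<1/2$, so she contributes more than $1/2$ to $f_h(x)$. Hence there are fewer than $\tau(h)$ such residents.

Now iterate. Starting with $F_0=F$, apply the above to $F_i$ and $\tau_i=\frac14(\frac34)^i\tau$ to obtain $A_i$ and $F_{i+1}$, until no resident is left. Let $A$ be the union of the sets $A_i$. Then $\tau(A)\le\sum_{i\ge0}4(\frac43)^i\cdot4\cdot2^{-i}|F|=48|F|$. Every $h\notin A$ is reached by fewer than $\sum_i\tau_i(h)\le\tau(h)$ residents of $F$.
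\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $b(h)=l(h)/\beta$ and $\tau(h)=192L\,b(h)$. We maintain a set $O$ and a \emph{level} $\lambda(r)\in\{1,\dots,L+1\}$ for each resident $r$. Let $F_k$ be the set of residents of level at least $k$. Initially, $O$ is empty and all residents have level $L+1$. We apply the following steps as long as possible.
\begin{description}
\item[Close.] If some $h\in O$ satisfies $d(h,O)<b(h)$, then give level $L+1$ to all residents who reach $h$, and remove $h$ from $O$.
\item[Merge.] If some $k\le L$ satisfies $|F_{k+1}|\ge|F_k|/2>0$, then apply Lemma~\ref{le:committee} to $F_k$ and $\tau$, add the resulting set $A$ to $O$, and give level $k$ to all residents of $F_k$.
\end{description}

\textbf{Invariant:} For each $k\le L$, every $h\notin O$ is reached by fewer than $\tau(h)$ residents of level exactly $k$.

This holds initially. In a Close step, the only residents who reach $h$ or reach additional hospitals afterwards are those moved to level $L+1$. In a Merge step, nobody reaches an additional hospital, the levels below $k$ are unchanged, level $k$ is covered by Lemma~\ref{le:committee}, and the higher levels become empty.

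\textbf{Running time:} Consider the non-negative potential
\[
\Phi=b(O)+\frac1L\sum_{r\in R}(\lambda(r)-1),
\]
whose initial value is $n$. A Close step changes $\Phi$ by at most $d(h,O)-b(h)<0$. A Merge step increases the first term by at most $48|F_k|/(192L)=|F_k|/(4L)$. It decreases the second term by at least $|F_{k+1}|/L\ge|F_k|/(2L)$. So it decreases $\Phi$ by at least $1/(4L)$. There are thus at most $4Ln$ Merge steps, and each is followed by at most $m$ consecutive Close steps.

\textbf{Correctness:} At termination, let $E=F_{L+1}$. Property~(i) holds because no Close step applies. Property~(ii) follows by summing the invariant over the $L$ levels. Since no Merge step applies, each $k\le L$ satisfies $F_k=\emptyset$ or $|F_{k+1}|<|F_k|/2$. Hence $|E|<n/2^L$. For $L=\lceil\log n\rceil$, the set $E$ is empty, which proves the last statement.
\end{proof}

Thus, a constant tolerance does suffice if the objections of a small constant fraction of the residents may be ignored. For equal quotas, the theorem also gives a bound in terms of $m$, which improves on the linear bounds of~\cite{FGH,Fish}.

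\begin{corollary}
Every \HRLQ{} instance with $m\ge2$ hospitals and equal lower quotas has a $(1,\,192\lceil\log m\rceil^2+1)$-stable set.
\end{corollary}
\begin{proof}
Let $t$ be the common quota. Open every hospital that is the first choice of at least $t$ residents. Cut each list just before the first such hospital, and discard the residents whose lists are now empty. It suffices to solve the remaining instance, which has fewer than $mt$ residents. If it has at most one resident, the empty set is a solution. Otherwise, apply Theorem~\ref{th:upper} with $\beta=1$ and $L=\lceil\log m\rceil$, and note that $|E|<t$.
\end{proof}

\section{Introducing Upper Quotas}\label{se:uq}

In \HRLUQ, each hospital $h$ also has an upper quota $u(h)$ and strict preferences over residents. A resident and an open hospital form a \emph{blocking pair} if she prefers the hospital to her assignment, and the hospital has a free seat or prefers her to one of its residents. We call a matching $(\beta,\gamma)$-stable if every open hospital $h$ has between $l(h)/\beta$ and $u(h)$ residents, there is no blocking pair, and every closed hospital $h$ is preferred to their assignments by fewer than $\gamma\,l(h)$ residents.

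For exact stability with strict preferences, the results of~\cite{BH} for \HRLQ{} and \HRLUQ{} coincide. For approximate stability, the two models differ, because a single displaced resident can start a long chain of rejections.

\begin{proposition}\label{pr:upperquotas}
For all positive integers $\beta$ and $\gamma$, there is an \HRLUQ{} instance with at most $4(\beta\gamma)^2$ residents that has no $(\beta,\gamma)$-stable matching.
\end{proposition}
\begin{proof}
\textbf{Construction:} Let $k=\gamma(\beta+1)$. We introduce a hospital $h^*$ with lower quota $\beta+1$, upper quota $k+1$, and arbitrary preferences. We add hospitals $h_1,\dots,h_k$ with lower quota one and upper quota $\gamma+1$, and residents $r_1,\dots,r_k$ with lists
\[
r_1:\ h^*\succ h_1,\qquad r_i:\ h_{i-1}\succ h^*\succ h_i\quad(2\le i\le k).
\]
Each $h_i$ has $\gamma$ \emph{private} residents who accept only $h_i$. It ranks them first, followed by $r_i$ and then, if $i<k$, by $r_{i+1}$. The number of residents is $(\gamma+1)k\le4(\beta\gamma)^2$.

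In a $(\beta,\gamma)$-stable matching, each $h_i$ is open and holds its private residents, so it has one seat left. If $h^*$ is closed, then the absence of blocking pairs forces $r_1$ into $h_1$, then $r_2$ into $h_2$, and so on. All $k=\gamma\,l(h^*)$ residents $r_i$ then prefer $h^*$, a contradiction. If $h^*$ is open, then it has a free seat, so $r_1$ is matched to it. This forces $r_2$ into $h_1$, then $r_3$ into $h_2$, and so on. Then $h^*$ has only one resident, which is less than $l(h^*)/\beta$, again a contradiction.
\end{proof}

\section{Conclusion}

We have shown that no constant-factor change of the lower quotas guarantees a stable matching, and that no such change makes the problem tractable. Without upper quotas, the factor needed for either purpose is polylogarithmic in the number of residents. This separates lower quotas from couples, and also from committee selection.

Two questions remain. The first is the exponent of the logarithm, which we have located between $1/4$ and $2$. The second is whether a constant tolerance suffices when all lower quotas are equal~\cite{FGH}. Our realization of a relay needs a guard whose quota is smaller by a factor of $2a$, so it does not apply to this case. Theorem~\ref{th:two} does show that a positive answer would have to depend on the quotas being nearly equal: when they differ by a factor of $\rho$, a tolerance of $\Omega(\rho)$ can be necessary.

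\end{document}
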